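# Minimax Quantum Forecasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sequential forecasting, one is paid by a proper scoring rule and competes with the best fixed forecast in hindsight. This paper studies the game in which forecasts and outcomes are $n\times n$ density matrices and the rule is applied as a spectral score, so that an eigenbasis must be learned along with a distribution. For the log score, the minimax regret is shown to equal its classical value exactly, in every dimension and at every horizon. This settles an open problem of Koolen, Kotłowski, and Warmuth (2011). The proof rests on a characterization of the potential functions whose guarantees survive non-commuting outcomes. Other scores can behave very differently: for smooth strictly proper rules, the ratio of quantum to classical minimax regret converges to a limit which is at most $n-1$, and which can exceed any number below $\lfloor n/2\rfloor$.

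## 1 Introduction

A basic task in online learning is to forecast a sequence of $T$ outcomes from an alphabet of size $n$. Each forecast is evaluated by a proper scoring rule, and the forecaster's *regret* is the amount by which the best fixed forecast would have scored higher. For the log score, which corresponds to universal compression, Shtarkov [16] found the minimax regret exactly:

$$
\log \sum_{k_1+\dots+k_n=T}\binom{T}{k_1,\dots,k_n}\prod_{i=1}^n\Big(\frac{k_i}{T}\Big)^{k_i}. \tag{1}
$$

Scoring rules also apply to quantum states. Frongillo [7] showed that every permutation-invariant proper scoring rule yields a truthful *spectral score*: measure in the eigenbasis of the reported density matrix, and score its eigenvalues as a classical forecast. Truthfulness thus passes intact from distributions to density matrices. Does the minimax regret pass as well?

A count of parameters suggests not, since a density matrix has $n^2-1$ of them and a distribution only $n-1$. Yet Koolen, Kotłowski, and Warmuth [11] discovered that, under the log spectral score, several standard forecasters learn the eigenvectors "for free": their matrix versions have the same worst-case regret as the originals. They left open whether the same is true of the minimax forecaster, that is, whether (1) is also the value of the matrix game.

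This paper proves that it is. Spectral scores reduce the question to an inequality for symmetric functions of eigenvalues, and we characterize the functions satisfying it by a convexity condition in a single variable (§ 3). We verify this condition for Shtarkov's value function, which gives the value of the quantum game and the unique optimal report in every position (§ 4). We then ask whether eigenvectors are free for other scores (§ 5). For smooth scores, they multiply the asymptotic regret by at most $n-1$, and a factor linear in $n$ does occur, as the count of parameters would predict. Open directions appear in § 6.

### 1.1 Prior work

The closest work is Koolen et al. [11], who call the negated log spectral score the matrix entropic loss. They treat the Laplace, Krichevsky–Trofimov [12], and last-step minimax [17] forecasters. These are in general not minimax even classically, so their results determine the value of the game only up to an additive term depending on $n$. For instance, the Krichevsky–Trofimov regret exceeds (1) by $\frac{n-1}{2}\log 2+o(1)$; see [19]. Earlier, Warmuth [18] asked broadly when such a "free matrix lunch" is available. Our § 5 addresses that question for smooth scoring rules.

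Spectral scores are taken from Frongillo [7], building on Blume-Kohout and Hayden [5]. Gong et al. [9] lift separable potentials to matrices in the experts setting, and we resolve a conjecture of theirs in § 3.3. The loss $-\log\langle\sigma,\rho\rangle$ studied in [15, 20] defines a different game, which we do not consider.

Several techniques below have antecedents. Characteristic polynomials of rank-one updates are central to spectral sparsification [3], and entropy has been studied as a function of the coefficients of the characteristic polynomial [10]. The induction in Theorem 3.5 is modeled on pipage rounding [2]. Proposition 5.1 follows the stochastic view of regret of Abernethy et al. [1].

## 2 Background

### 2.1 Spectral functions

Fix $n\ge2$. Let $\Delta\subset\mathbb R^n$ be the probability simplex and $e_1,\dots,e_n$ its vertices. Write $\mathrm{Herm}$, $\mathrm{Pos}$, and $\mathrm{Dens}$ for the $n\times n$ Hermitian, positive semidefinite, and density matrices, with $\langle A,B\rangle=\mathrm{Tr}(AB)$. A *pure state* is $\psi\psi^*$ for a unit vector $\psi$. The vector of eigenvalues of $A$ is $\lambda(A)$. A function of $n$ variables is *symmetric* if it is invariant under permuting them. We write $\nabla^2G(\rho)[Y]$ for the second derivative of $G$ at $\rho$ in direction $Y$. All of our proofs apply equally to real symmetric matrices, the setting of [11].

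**Lemma 2.1** ([6, 13]). *If $V:\mathbb R^n_+\to\mathbb R$ is symmetric, continuous, and convex, then $V\circ\lambda$ is convex on $\mathrm{Pos}$.*

**Lemma 2.2** ([8, 14]). *If $f\in C^\infty(\mathbb R^n)$ is symmetric, then $F=f\circ\lambda$ is $C^\infty$ on $\mathrm{Herm}$. If $p$ has distinct entries, then*

$$
\nabla^2F(\mathrm{Diag}\,p)[Y]=\nabla^2f(p)[\mathrm{diag}\,Y]+\sum_{i\ne j}D_{ij}f(p)\,|Y_{ij}|^2,\qquad D_{ij}f(p):=\frac{\partial_if(p)-\partial_jf(p)}{p_i-p_j}.
$$

Smoothness holds because $f$ is a smooth function of the elementary symmetric polynomials. The formula follows, over either field, from the expansion $p_i+\epsilon Y_{ii}+\epsilon^2\sum_{j\neq i}|Y_{ij}|^2/(p_i-p_j)+O(\epsilon^3)$ of the eigenvalues of $\mathrm{Diag}\,p+\epsilon Y$.

### 2.2 Spectral scores

A scoring rule $s$ pays $s(p,i)\in\mathbb R\cup\{-\infty\}$ for the report $p\in\Delta$ and outcome $i$. It is *(strictly) proper* if, for each $q\in\Delta$, the expected score $\sum_iq_is(p,i)$ is (uniquely) maximized at $p=q$. We always assume that $s$ is invariant under relabeling the outcomes.

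Given a report $\sigma=\sum_ip_ix_ix_i^*\in\mathrm{Dens}$, with the $x_i$ orthonormal, the *spectral score* measures in the basis $\{x_i\}$ and pays $s(p,i)$ on outcome $i$. Its expectation in the state $\rho$ is

$$
S(\sigma;\rho)=\sum_i\langle x_ix_i^*,\rho\rangle\, s(p,i).
$$

The log score $s(p,i)=\log p_i$ gives $S(\sigma;\rho)=\langle\log\sigma,\rho\rangle$.

**Theorem 2.3** ([7, § 4]). *If $s$ is strictly proper, then $S(\cdot\,;\rho)$ is uniquely maximized at $\rho$. Moreover $F(\rho):=S(\rho;\rho)$ is strictly convex and equals $f(\lambda(\rho))$, where $f(p)=\sum_ip_is(p,i)$.*

## 3 Quantum Forecasting

In each round, the forecaster reports a density matrix and is scored on a system prepared by nature. The preparation is then disclosed.

**Definition 3.1.** In round $t=1,\dots,T$ of the *quantum game* for $s$, the forecaster chooses $\sigma_t\in\mathrm{Dens}$, and nature then reveals $\rho_t\in\mathrm{Dens}$. The *regret* is

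$$
\max_{\sigma\in\mathrm{Dens}}\sum_{t=1}^TS(\sigma;\rho_t)-\sum_{t=1}^TS(\sigma_t;\rho_t).
$$

Its minimax value is $\mathrm{Reg}^Q_T(s)$. In the *classical game* all matrices are diagonal, and the minimax value is $\mathrm{Reg}^C_T(s)$.

By Theorem 2.3, the first term equals $TF(A_T/T)$, where $A_t=\rho_1+\dots+\rho_t$. Our upper bounds on regret allow mixed states, while our lower bounds need only pure ones. The results therefore also hold when nature is confined to pure states, as in [11], or classically to single outcomes.

Classical strategies are typically certified by symmetric *potentials* $V_t$. Given the count vector $\lambda$ after $t$ rounds, the strategy reports some $p$ with $V_{t+1}(\lambda+e_i)-s(p,i)\le V_t(\lambda)$ for all $i$. Such a strategy has a spectral version: write $A_t=\sum_i\lambda_ix_ix_i^*$, compute $p$ from $\lambda$, and report $\sum_ip_ix_ix_i^*$. Its score is an average of the classical scores $s(p,i)$. Hence the certificate remains valid provided that $V=V_{t+1}$ satisfies

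$$
V(\lambda(A+h\rho))\le\sum_i\langle x_ix_i^*,\rho\rangle\,V(\lambda+he_i)\quad\text{for all } A=\sum_i\lambda_ix_ix_i^*\in\mathrm{Pos}, \tag{2}
$$

with $h=1$. In words, nature should lose nothing by first measuring $\rho$ in the eigenbasis of $A$.

### 3.1 Motivating examples

**Example 3.2** (Quadratic potential). For $V(\lambda)=\|\lambda\|^2$ and pure $\rho$, both sides of (2) equal $\langle A,A\rangle+2h\langle A,\rho\rangle+h^2$.

Convexity is enough for truthfulness, but it is not enough for (2).

**Example 3.3** (Top eigenvalue). Take $V(\lambda)=\max_i\lambda_i$, $A=\mathrm{Diag}(1,0)$, $h=1$, and $\rho=\psi\psi^*$ with $\psi=(1,1)/\sqrt2$. The left side of (2) is $1+1/\sqrt2$, and the right side is only $3/2$.

### 3.2 Main characterization

The correct condition is convexity in the *squared* gap between two eigenvalues.

**Definition 3.4.** A symmetric $V:\mathbb R_+^n\to\mathbb R$ is *gap-convex at level $2\tau>0$* if, for every $y\in\mathbb R_+^{n-2}$, the map $u\mapsto V(\tau+\sqrt u,\tau-\sqrt u,y)$ is convex on $[0,\tau^2]$.

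**Theorem 3.5.** *Let $V:\mathbb R^n_+\to\mathbb R$ be symmetric.*

*(a) Fix $h>0$. If $V$ is gap-convex at every level $2\tau\ge h$, then (2) holds for all pure $\rho$. If $V$ is also continuous and convex, then (2) holds for all $\rho\in\mathrm{Dens}$.*

*(b) If (2) holds for all $h>0$ and all pure $\rho$, then $V$ is gap-convex at every level.*

*Proof.* (a) Let $\rho=\psi\psi^*$ and $w_i=|x_i^*\psi|^2$. After absorbing phases into the $x_i$, the matrix $A+h\rho$ becomes $B_w=\mathrm{Diag}(\lambda)+h\sqrt w\sqrt w^{\,\top}$. We show

$$
V(\lambda(B_w))\le\sum_iw_iV(\lambda+he_i) \tag{3}
$$

for all $w\in\Delta$, by induction on the size of the support $J$ of $w$. If $|J|=1$, equality holds, so let $|J|\ge2$.

For any $w'\in\Delta$ supported within $J$, the eigenvalues of $B_{w'}$ are the $\lambda_i$ with $i\notin J$, together with the eigenvalues of the $J\times J$ block. By the matrix determinant lemma, that block has characteristic polynomial

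$$
q_{w'}(z)=\prod_{j\in J}(z-\lambda_j)-h\sum_{i\in J}w'_i\,\ell_i(z),\qquad \ell_i(z)=\prod_{j\in J\setminus\{i\}}(z-\lambda_j). \tag{4}
$$

Suppose $\lambda_i=\lambda_j$ for distinct $i,j\in J$. Moving all the weight of $j$ to $i$ changes neither $q_w$ nor the right side of (3), and we conclude by induction.

Otherwise, the $\ell_i$ form a basis of the real polynomials of degree less than $|J|$. Let $a$ be the largest root of $q_w$, and factor $q_w=(z-a)(z-b)g(z)$. We have $b\ge0$, and $a\ge\sqrt w^{\,\top}B_w\sqrt w\ge h$. Hence $2\tau:=a+b\ge h$.

Write $g=h\sum_{i\in J}v_i\ell_i$, and set $v_i=0$ outside $J$. Then $v\ne0$. Since $g$ has degree $|J|-2$, comparing coefficients of $z^{|J|-1}$ gives $\sum_iv_i=0$. Thus $\{\theta:w+\theta v\in\Delta\}$ is a compact interval with $0$ in its interior, and at both endpoints the support is strictly smaller than $J$. With $u_0=(a-b)^2/4$, eq. (4) gives

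$$
q_{w+\theta v}(z)=q_w(z)-\theta g(z)=\big((z-\tau)^2-(u_0+\theta)\big)\,g(z).
$$

On this interval all roots are real and nonnegative, so $u_0+\theta\in[0,\tau^2]$. Only the two eigenvalues $\tau\pm\sqrt{u_0+\theta}$ move. By gap-convexity, the left side of (3) is therefore convex in $\theta$, while the right side is affine. The inequality holds at both endpoints by induction, and hence at $\theta=0$.

For the second claim, the left side of (2) is convex in $\rho$ by Lemma 2.1, and the right side is linear. Every state is a mixture of pure states.

(b) Given $0\le d_0<d_1\le\tau$, take $h=d_1-d_0$, $\lambda=(\tau+d_0,\tau-d_1,y)$, and $w$ supported within $J=\{1,2\}$. The block has eigenvalues $\tau\pm d_1$ when $w=e_1$, and $\tau\pm d_0$ when $w=e_2$. Since (4) is affine in $w$, we have $q_w=(z-\tau)^2-(w_1d_1^2+w_2d_0^2)$. Inequality (3) is now exactly the convexity inequality between $u=d_0^2$ and $u=d_1^2$. ∎

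### 3.3 Separable potentials

For potentials of the form $\sum_i\varphi(\lambda_i)$, the condition becomes explicit, and the inequality extends to updates of higher rank.

**Proposition 3.6.** *Let $\varphi\in C^2(\mathbb R)$. The inequality*

$$
\mathrm{Tr}\,\varphi(A+hP)\le\langle I-P,\varphi(A)\rangle+\langle P,\varphi(A+hI)\rangle \tag{5}
$$

*holds in all dimensions, for all Hermitian $A$, all $0\preceq P\preceq I$, and all $h>0$, if and only if both $\varphi$ and $\varphi''$ are convex.*

The proof is in § A.1. The case $h=2$ is the one-sided Jensen trace inequality of Gong et al. [9]. They proved it when $\varphi$ or $\varphi''$ is a two-sided Laplace transform of a nonnegative function, and conjectured it for $\varphi(z)=z^{2k}$. Proposition 3.6 confirms that conjecture.

## 4 The Log Spectral Score

The minimax potential for the log score is not separable, and verifying gap-convexity is the main step of this section.

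### 4.1 The Shtarkov potential

For $\lambda\in\mathbb R_+^n$ and an integer $m\ge0$, with $0^0=1$, define

$$
W_m(\lambda)=\sum_{k_1+\dots+k_n=m}\binom{m}{k_1,\dots,k_n}\prod_{i=1}^n(\lambda_i+k_i)^{\lambda_i+k_i}.
$$

This function is symmetric, continuous, and positive, and it satisfies

$$
W_{m+1}(\lambda)=\sum_iW_m(\lambda+e_i). \tag{6}
$$

Sums of log-convex functions are log-convex, by Hölder's inequality, so $\log W_m$ is convex.

### 4.2 Gap-convexity

We begin with two variables $(a,b)$. The idea is to factor out the Krichevsky–Trofimov potential $\Gamma(a+\frac12)\Gamma(b+\frac12)$, whose logarithm is gap-convex with room to spare, and to control the remaining factor uniformly in $m$. Let

$$
R(a)=\frac{\sqrt{2\pi}\,a^ae^{-a}}{\Gamma(a+\frac12)},\qquad
(\mathcal PM)(a,b)=\frac{(a+\frac12)M(a+1,b)+(b+\frac12)M(a,b+1)}{a+b+1}.
$$

The operator $\mathcal P$ averages over one step of a Pólya urn. Put $M_0(a,b)=R(a)R(b)$ and $M_{m+1}=\mathcal PM_m$. Induction using (6) gives

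$$
W_m(a,b)=\frac{e^{a+b+m}}{2\pi}\Big(\prod_{j=1}^m(a+b+j)\Big)\,\Gamma(a+\tfrac12)\,\Gamma(b+\tfrac12)\,M_m(a,b). \tag{7}
$$

Let $\mathcal C$ be the cone of functions $M$ on $\{a,b>0,\ a+b\ge1\}$ with the following property: for each $\tau\ge\frac12$, the function $M(\tau+d,\tau-d)$ is given on $|d|<\tau$ by a power series in $d^2$ with nonnegative coefficients. One member is

$$
L(a,b):=\frac1a+\frac1b=\frac2\tau\sum_{k\ge0}\frac{d^{2k}}{\tau^{2k}}.
$$

The next lemma, proved in § A.2, says that $L$ controls every $M_m$ coefficient by coefficient.

**Lemma 4.1.** *For every $m\ge0$, both $M_m-1$ and $\frac{21}{400}L-(M_m-1)$ belong to $\mathcal C$. Moreover, $M_m(a,b)\le\frac32$ whenever $a,b>0$ and $a+b\ge1$.*

**Proposition 4.2.** *For all $n\ge2$ and $m\ge0$, the function $\log W_m$ is gap-convex at every level $2\tau\ge1$.*

*Proof.* First let $n=2$. Fix $\tau\ge\frac12$, put $\nu=\tau+\frac12$, and regard everything as a function of $u=d^2$. By continuity it suffices to consider $0<u<\tau^2$. In (7), only the gamma factors and $M:=M_m$ depend on $u$. The product formula for the gamma function gives

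$$
\frac{\mathrm d^2}{\mathrm du^2}\log\big(\Gamma(\nu+\sqrt u)\Gamma(\nu-\sqrt u)\big)=\sum_{j\ge0}\frac1{((\nu+j)^2-u)^2}\ge\nu^{-4}.
$$

It therefore suffices to prove $(\log M)''\ge-\nu^{-4}$, that is,

$$
(M')^2\le M\,(M''+\nu^{-4}M). \tag{8}
$$

Write $M=\alpha_0+\alpha_1u+N$, where $N=\sum_{k\ge2}\alpha_ku^k$. By Lemma 4.1, all $\alpha_k$ are nonnegative, $\alpha_0\ge1$, and $N\le\frac12$. Hence

$$
M(M-2N)=(M-N)^2-N^2\ge\tfrac34.
$$

The lemma also gives $\alpha_1\le\frac{21}{200}\tau^{-3}$. As $\nu\le2\tau$, we have $\nu^2/\tau^3\le4/\tau\le8$, and so $\alpha_1\le0.84\,\nu^{-2}$. Since $0.84^2<\frac34$,

$$
\alpha_1^2\le\nu^{-4}M(M-2N).
$$

Next, Cauchy–Schwarz and the bound $k^2\le2k(k-1)$ for $k\ge2$ give $(N')^2\le2NN''$. A second application of Cauchy–Schwarz yields

$$
M'=\alpha_1+N'\le\sqrt{M-2N}\sqrt{\nu^{-4}M}+\sqrt{2N}\sqrt{N''}\le\sqrt{M}\sqrt{\nu^{-4}M+N''}.
$$

As $M'\ge0$ and $N''=M''$, this proves (8).

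For $n>2$, grouping terms by $j=k_1+k_2$ gives

$$
W_m(a,b,y)=\sum_{j=0}^m\binom mjW_j(a,b)\,W_{m-j}(y),
$$

where each $W$ is taken in the indicated number of variables. For fixed $y$ and fixed $a+b\ge1$, this is a positive combination of log-convex functions of $u$, and is therefore log-convex. ∎

### 4.3 Minimax optimality

For the log score, the best fixed report earns $\mathrm{Tr}(A_T\log A_T)-T\log T$. Thus $\mathrm{Reg}_T^Q=U_0(0)-T\log T$, where the value functions are

$$
U_T(A)=\mathrm{Tr}(A\log A),\qquad U_t(A)=\inf_{\sigma\in\mathrm{Dens}}\ \sup_{\rho\in\mathrm{Dens}}\big[U_{t+1}(A+\rho)-\langle\log\sigma,\rho\rangle\big].
$$

We can now solve the game.

**Theorem 4.3.** *For the log score and all $n\ge2$ and $T\ge1$, we have $\mathrm{Reg}^Q_T=\mathrm{Reg}^C_T$, and both equal (1). More precisely, $U_t(A)=\log W_{T-t}(\lambda(A))$ for all $A\in\mathrm{Pos}$. For $t<T$ and $A=\sum_i\lambda_ix_ix_i^*$, the unique optimal report is*

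$$
\sigma^\star=\sum_ip_i\,x_ix_i^*,\qquad p_i=\frac{W_{T-t-1}(\lambda+e_i)}{W_{T-t}(\lambda)}.
$$

*Proof.* The formula for $U_T$ is immediate. Suppose the formula holds for $U_{t+1}$, and let $m=T-t-1$. By (6), $\sigma^\star$ is a density matrix. Proposition 4.2 allows us to apply Theorem 3.5(a) to $\log W_m$ with $h=1$. For every $\rho\in\mathrm{Dens}$, we obtain

$$
U_{t+1}(A+\rho)\le\sum_i\langle x_ix_i^*,\rho\rangle\log W_m(\lambda+e_i)=\langle\log\sigma^\star,\rho\rangle+\log W_{m+1}(\lambda).
$$

Equality holds for $\rho=x_ix_i^*$, so the report $\sigma^\star$ achieves exactly $\log W_{m+1}(\lambda)$.

Now take any report $\sigma$, and let $q_i=\exp\langle\log\sigma,x_ix_i^*\rangle$. Jensen's inequality gives $q_i\le x_i^*\sigma x_i$, so $\sum_iq_i\le1$. If $q_i<p_i$ for some $i$, then nature plays $x_ix_i^*$ and obtains

$$
\log W_m(\lambda+e_i)-\log q_i>\log W_{m+1}(\lambda).
$$

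Otherwise $q=p$, and Jensen's inequality is tight for every $i$. Each $x_i$ is then an eigenvector of $\sigma$ with eigenvalue $p_i$, so $\sigma=\sigma^\star$. This completes the induction.

Finally, $\log W_T(0)-T\log T$ is the expression (1). The same argument restricted to diagonal matrices gives the classical value. ∎

By the classical expansion of (1) [19], for fixed $n$ we have

$$
\mathrm{Reg}^Q_T=\frac{n-1}2\log\frac T{2\pi}+\log\frac{\pi^{n/2}}{\Gamma(n/2)}+o(1).
$$

The optimal report is also easy to compute. Indeed, $W_m(\lambda)/m!$ is the coefficient of $z^m$ in $\prod_i\sum_{k\le m}(\lambda_i+k)^{\lambda_i+k}z^k/k!$. One eigendecomposition and polynomially many scalar operations therefore suffice in each round.

## 5 Smooth Scores

One might now guess that eigenvectors are always free, at least up to a universal constant. We show that they are not.

Call $s$ *smooth* if $s(p,i)=f(p)+\langle\nabla f(p),e_i-p\rangle$ for a symmetric $f\in C^\infty(\mathbb R^n)$ which is strictly convex on $\Delta$. Such a rule is strictly proper. With $F=f\circ\lambda$, its spectral score is $S(\sigma;\rho)=F(\sigma)+\langle\nabla F(\sigma),\rho-\sigma\rangle$.

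### 5.1 Regret rates

Define

$$
\kappa_C=\sup_X\mathbb E\,\nabla^2f(\mathbb EX)[X-\mathbb EX],\qquad \kappa_Q=\sup_X\mathbb E\,\nabla^2F(\mathbb EX)[X-\mathbb EX],
$$

where $X$ ranges over random elements of $\Delta$ and of $\mathrm{Dens}$, respectively. Strict convexity gives $\kappa_C>0$, and taking $X$ diagonal gives $\kappa_Q\ge\kappa_C$. By continuity, we may shrink $X$ slightly toward the center of its domain. Both suprema are therefore unchanged if the values of $X$ must lie in a compact subset of the relative interior.

**Proposition 5.1.** *If $s$ is smooth, then as $T\to\infty$,*

$$
\mathrm{Reg}^C_T(s)=\big(\tfrac12\kappa_C+o(1)\big)\log T,\qquad \mathrm{Reg}^Q_T(s)=\big(\tfrac12\kappa_Q+o(1)\big)\log T.
$$

The proof is in § A.3. It follows that $\mathrm{Reg}^Q_T(s)/\mathrm{Reg}^C_T(s)$ converges to $\kappa_Q/\kappa_C$, which we call the *price of eigenvectors* for $s$.

We will use one identity to bound it. Suppose $f$ is invariant under exchanging coordinates $i$ and $j$, and $p_i\neq p_j$. Let $q_\theta$, for $\theta\in[0,1]$, be the segment from $p$ to its image under the exchange. The quantity $\partial_if-\partial_jf$ takes opposite values at the two endpoints, so

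$$
D_{ij}f(p)=\frac12\int_0^1\nabla^2f(q_\theta)[e_i-e_j]\,\mathrm d\theta. \tag{9}
$$

### 5.2 An upper bound on the price

**Theorem 5.2.** *For every smooth score, $\kappa_Q\le(n-1)\kappa_C$. In particular, for a qubit the price of eigenvectors is always $1$.*

*Proof.* Let $p\in\Delta$ have positive entries, and let $\sum_iv_i=0$, so that $v=\sum_iv_i(e_i-p)$. The form $\nabla^2f(p)$ is positive semidefinite on such vectors. The triangle inequality and Cauchy–Schwarz give

$$
\nabla^2f(p)[v]\le\Big(\sum_i\frac{v_i^2}{p_i}\Big)\sum_ip_i\nabla^2f(p)[e_i-p]\le\kappa_C\sum_i\frac{v_i^2}{p_i}.
$$

Along the segment in (9), the convex function $1/q_i+1/q_j$ is largest at the endpoints. Hence $D_{ij}f(p)\le\frac{\kappa_C}2(1/p_i+1/p_j)$. Lemma 2.2 now gives, for traceless $Y$,

$$
\nabla^2F(\rho)[Y]\le\kappa_C\,\mathrm{Tr}(\rho^{-1}Y^2).
$$

This holds when $\rho\succ0$ has distinct eigenvalues, and then for all $\rho\succ0$ by continuity. Finally, if $\mathbb EX=\rho$, then $X^2\preceq X$ implies $\mathbb E(X-\rho)^2\preceq\rho-\rho^2$. The result follows from $\mathrm{Tr}(\rho^{-1}(\rho-\rho^2))=n-1$. ∎

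### 5.3 Scores with costly eigenvectors

The constant $\kappa_C$ sees the curvature of $f$ at one point at a time. By (9), $\kappa_Q$ collects curvature along many different segments at once. To separate the two, we place curvature on $\lfloor n/2\rfloor$ segments while keeping the total curvature at each point small.

Call $g:\mathbb R^k\to\mathbb R$ *admissible* if it is $C^\infty$, convex, and even in each coordinate, each of its derivatives of positive order is bounded, and $\sup\mathrm{Tr}\,\nabla^2g<1$. The following lemma is proved in § A.4.

**Lemma 5.3.** *For all $k\ge1$ and $\epsilon\in(0,1)$, there are an admissible $g$ and a point $d\in(0,\infty)^k$ with $\partial_lg(d)/d_l>1-\epsilon$ for every $l$.*

For admissible $g$, let $\hat g(y,r)=\mathbb E\,g(y+rZ)$, where $Z$ is standard Gaussian in $\mathbb R^k$. This function is jointly convex, is even in each coordinate, and has bounded derivatives of every positive order. Gaussian integration by parts gives $\partial_r\hat g=r\,\mathrm{Tr}\,\nabla_y^2\hat g$. With $\Lambda=\sup|\partial_r\hat g|$, it follows that for $r\ge0$,

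$$
0\le\partial_r\hat g\le\Lambda,\qquad\mathrm{Tr}\,\nabla_y^2\hat g\le\min\{\sup\mathrm{Tr}\,\nabla^2g,\ \Lambda/r\}. \tag{10}
$$

**Theorem 5.4.** *For every $n\ge2$, the supremum of $\kappa_Q/\kappa_C$ over smooth scores is at least $\lfloor n/2\rfloor$.*

*Proof.* Let $k=\lfloor n/2\rfloor$, fix $\epsilon\in(0,1)$, and take $g$ and $d$ from Lemma 5.3. Let $H$ be the group generated by the transpositions of coordinates $2l-1$ and $2l$, for $l\le k$. Choose $c\in\Delta$ whose stabilizer under permutations is exactly $H$, with $\max_ic_i\le(1+\epsilon)\min_ic_i$. Define $\Pi:\mathbb R^n\to\mathbb R^k$ by $(\Pi z)_l=(z_{2l-1}-z_{2l})/\sqrt2$, so that $\Pi\Pi^\top=I$. These objects remain fixed while a parameter $\delta$ tends to $0$.

Set $\phi(z)=\hat g\big(\Pi z,\delta\sqrt{1+\|z\|^2}\big)$. This function is $H$-invariant. It is convex, since $\hat g$ is convex and is nondecreasing in $r\ge0$. The first two derivatives of $\delta\sqrt{1+\|z\|^2}$ are uniformly $O(\delta)$, so (10) gives

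$$
\mathrm{Tr}\,\nabla^2\phi(z)\le\min\{1,\ \Lambda/(\delta\|z\|)\}+O(\delta). \tag{11}
$$

With $\pi$ ranging over one permutation from each coset $H\pi$, define

$$
f(p)=\delta\|p\|^2+\sum_\pi\delta^6\,\phi\big((\pi p-c)/\delta^3\big).
$$

Then $f$ is symmetric, smooth, and strictly convex on $\mathbb R^n$, so it defines a smooth score.

We first bound $\kappa_C$. A random $X\in\Delta$ with mean $p$ has covariance at most $\mathbb EXX^\top\preceq\mathrm{Diag}(p)$. Hence

$$
\kappa_C\le\max_{p\in\Delta}\big(\max_ip_i\big)\,\mathrm{Tr}\,\nabla^2f(p).
$$

The centers $\pi^{-1}c$ are distinct, so for small $\delta$ each $p$ is within distance $\delta$ of at most one of them. By (11), that center contributes at most $1+O(\delta)$ to the trace, and every other center contributes $O(\delta)$. If $p$ is within $\delta$ of a center, then $\max_ip_i\le\max_ic_i+\delta$. We conclude that $\kappa_C\le\max_ic_i+O(\delta)$.

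To bound $\kappa_Q$, take $p=c+\delta^3\Pi^\top d$. For small $\delta$, this point lies in $\Delta$ and has distinct positive entries. Consider a pair $(i,j)=(2l-1,2l)$. Every summand of $f$ is convex, so the integral in (9) is at least the contribution of the summand for the coset $H$. That summand is itself invariant under exchanging $i$ and $j$. Therefore

$$
D_{ij}f(p)\ge D_{ij}\phi(\Pi^\top d)\xrightarrow[\delta\to0]{}\frac{\partial_lg(d)}{d_l}>1-\epsilon.
$$

Define a random pure state $X=\psi\psi^*$ as follows. Select the pair $(i,j)$ with probability $p_i+p_j$, and let $\psi=(\sqrt{p_i}\,e_i\pm\sqrt{p_j}\,e_j)/\sqrt{p_i+p_j}$ with a uniformly random sign. If $n$ is odd, let $\psi=e_n$ with the remaining probability. Then $\mathbb EX=\mathrm{Diag}(p)$, and for each pair,

$$
\mathbb E|X_{ij}|^2=\frac{p_ip_j}{p_i+p_j}\to\frac{c_i}2.
$$

All terms in Lemma 2.2 are nonnegative, and each pair appears twice. Thus $\kappa_Q\ge k(1-\epsilon)\min_ic_i-o(1)$. Letting $\delta\to0$ shows that the supremum is at least $k(1-\epsilon)/(1+\epsilon)$, and $\epsilon$ was arbitrary. ∎

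## 6 Discussion and Future Directions

### 6.1 The largest price of eigenvectors

Theorems 5.2 and 5.4 place the worst-case price for smooth scores between $\lfloor n/2\rfloor$ and $n-1$. Its exact value is open for $n\ge3$. Our construction also uses widely separated scales, so the gap may appear only at very long horizons. It would be interesting to know how large the ratio can be when $T$ is polynomial in $n$.

### 6.2 Exact equality for other scores

The argument of § 3 gives $\mathrm{Reg}^Q_T=\mathrm{Reg}^C_T$ whenever the classical value functions are continuous, convex, and gap-convex at all levels of at least $1$. For the log score, we checked this using the special relationship between the Shtarkov recursion and the Pólya urn. A criterion for exact equality which can be read directly from $f$ remains to be found.

### 6.3 Learning from measurement outcomes

Our forecaster is told each preparation $\rho_t$. If only the measurement outcome were revealed, the report would determine both the payment and the information received. Theorem 4.3 gives a lower bound for that game, and the additional cost of exploring other bases is a natural next question.

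## References

[1] J. Abernethy, A. Agarwal, P. L. Bartlett, and A. Rakhlin. A stochastic view of optimal regret through minimax duality. *COLT*, 2009.

[2] A. A. Ageev and M. I. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *J. Combinatorial Optimization*, 2004.

[3] J. Batson, D. A. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. *STOC*, 2009.

[4] R. Bhatia. *Matrix Analysis*. Springer, 1997.

[5] R. Blume-Kohout and P. Hayden. Accurate quantum state estimation via "keeping the experimentalist honest". arXiv preprint, 2006.

[6] C. Davis. All convex invariant functions of Hermitian matrices. *Archiv der Mathematik*, 1957.

[7] R. Frongillo. Quantum information elicitation. arXiv preprint, 2022.

[8] G. Glaeser. Fonctions composées différentiables. *Annals of Mathematics*, 1963.

[9] W. Gong, T. Li, X. Wang, and Z. Zhang. Instance-optimal matrix multiplicative weight update and its quantum applications. arXiv:2509.08911, 2025.

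[10] R. Jozsa and G. Mitchison. Symmetric polynomials in information theory: entropy and subentropy. *J. Mathematical Physics*, 2015.

[11] W. M. Koolen, W. Kotłowski, and M. K. Warmuth. Learning eigenvectors for free. *NIPS*, pages 945–953, 2011.

[12] R. E. Krichevsky and V. K. Trofimov. The performance of universal encoding. *IEEE Trans. Information Theory*, 1981.

[13] A. S. Lewis. Convex analysis on the Hermitian matrices. *SIAM J. Optimization*, 1996.

[14] A. S. Lewis and H. S. Sendov. Twice differentiable spectral functions. *SIAM J. Matrix Analysis and Applications*, 2001.

[15] Y.-H. Li and W.-F. Tseng. Regret lower bound for online learning of quantum states with logarithmic loss, with applications to quantum state tomography and confidence sequences for matrix means. arXiv:2610.21273, 2026.

[16] Yu. M. Shtarkov. Universal sequential coding of single messages. *Problems of Information Transmission*, 1987.

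[17] E. Takimoto and M. K. Warmuth. The last-step minimax algorithm. *ALT*, 2000.

[18] M. K. Warmuth. When is there a free matrix lunch? *COLT*, pages 630–632, 2007.

[19] Q. Xie and A. R. Barron. Asymptotic minimax regret for data compression, gambling, and prediction. *IEEE Trans. Information Theory*, 2000.

[20] J. Zimmert, N. Agarwal, and S. Kale. Pushing the efficiency-regret Pareto frontier for online learning of portfolios and quantum states. *COLT*, 2022.

## A Omitted Proofs

### A.1 Proof of Proposition 3.6

Suppose (5) holds. In dimension one it says that $\varphi$ is convex. In dimension two, Theorem 3.5(b) applied to translates of $\varphi$ shows that $u\mapsto\varphi(\tau+\sqrt u)+\varphi(\tau-\sqrt u)$ is convex on $[0,\infty)$ for every $\tau\in\mathbb R$. Its derivative at $u=d^2$ is $\frac1{2d}\int_{\tau-d}^{\tau+d}\varphi''$. This average is thus nondecreasing in $d$, and so is at least $\varphi''(\tau)$. A continuous function lying below all its centered averages is convex.

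Conversely, suppose $\varphi$ and $\varphi''$ are convex. The left side of (5) is convex in $P$ and the right side is affine, so we may assume $P$ is a projection. After subtracting $\mathrm{Tr}\,\varphi(A)$, the claim reads

$$
\int_0^h\langle P,\varphi'(A+\theta P)\rangle\,\mathrm d\theta\le\int_0^h\langle P,\varphi'(A+\theta I)\rangle\,\mathrm d\theta.
$$

It suffices to show that $B\mapsto\langle P,\varphi'(B)\rangle$ has nonnegative derivative in the direction $I-P$. Work in an eigenbasis of $B$, with eigenvalues $b_i$. By the Daleckii–Krein formula [4, Theorem V.3.3], the derivative is

$$
\sum_iP_{ii}\,\varphi''(b_i)-\sum_{i,j}|P_{ij}|^2\int_0^1\varphi''\big(rb_i+(1-r)b_j\big)\,\mathrm dr.
$$

Each integral is at most $\frac12(\varphi''(b_i)+\varphi''(b_j))$, and $\sum_j|P_{ij}|^2=P_{ii}$. The derivative is therefore nonnegative. ∎

### A.2 Proof of Lemma 4.1

We first write $R$ as a Laplace transform. Let

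$$
\gamma(\xi)=\frac1{\xi^2}\Big(1-\frac{\xi/2}{\sinh(\xi/2)}\Big),\qquad\xi>0.
$$

From $1\le(\sinh z)/z\le e^{z^2/6}$ we get $0\le\gamma\le\frac1{24}$. The formula $(\log\Gamma)''(a)=\int_0^\infty\frac{\xi e^{-a\xi}}{1-e^{-\xi}}\,\mathrm d\xi$ shows that $\log R(a)$ and $\int_0^\infty e^{-a\xi}\gamma(\xi)\,\mathrm d\xi$ have the same second derivative. Both tend to $0$ as $a\to\infty$, the former by Stirling's formula, so they are equal. Letting $a\to0$ gives $\int\gamma=\log R(0)=\log\sqrt2$.

Exponentiating, with $\gamma^{*j}$ denoting convolution powers,

$$
R(a)=1+\int_0^\infty e^{-a\xi}r(\xi)\,\mathrm d\xi,\qquad r=\sum_{j\ge1}\frac{\gamma^{*j}}{j!}.
$$

Since $\gamma^{*j}\le\frac1{24}(\log\sqrt2)^{j-1}$, we have

$$
0\le r\le\frac{\sqrt2-1}{24\log\sqrt2}=0.0497\ldots<\frac1{20}.
$$

Now consider $m=0$. For $\xi,\eta\ge0$ and $(a,b)=(\tau+d,\tau-d)$, the function

$$
E_{\xi,\eta}(a,b):=e^{-a\xi-b\eta}+e^{-a\eta-b\xi}=2e^{-\tau(\xi+\eta)}\cosh\big(d(\xi-\eta)\big)
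$$

belongs to $\mathcal C$, and

$$
M_0-1=\int E_{\xi,0}\,r(\xi)\,\mathrm d\xi+\frac12\iint E_{\xi,\eta}\,r(\xi)r(\eta)\,\mathrm d\xi\,\mathrm d\eta.
$$

By Tonelli's theorem, $M_0-1\in\mathcal C$. Replacing $r$ by the constant $\frac1{20}$ can only increase each coefficient, and it produces

$$
\frac L{20}+\frac1{400\,ab}=\Big(\frac1{20}+\frac1{400(a+b)}\Big)L.
$$

As $a+b\ge1$, we obtain $\frac{21}{400}L-(M_0-1)\in\mathcal C$. Members of $\mathcal C$ are nondecreasing in $|d|$, so also

$$
M_0(a,b)\le R(0)R(a+b)\le\sqrt2\cdot\tfrac{21}{20}<\tfrac32.
$$

For the inductive step, we check that $\mathcal P$ preserves $\mathcal C$. Suppose $M$ has coefficients $\alpha_k\ge0$ at level $2\tau+1$. Then $(\mathcal PM)(\tau+d,\tau-d)$ equals

$$
\sum_k\alpha_k\left[\frac{(d+\frac12)^{2k}+(d-\frac12)^{2k}}2+\frac{d\,\big((d+\frac12)^{2k}-(d-\frac12)^{2k}\big)}{2\tau+1}\right].
$$

Each bracket is a polynomial in $d^2$ with nonnegative coefficients, so $\mathcal PM\in\mathcal C$. Moreover $\mathcal P1=1$, and direct computation gives

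$$
(L-\mathcal PL)(a,b)=\frac{L(a,b)+L(a+1,b+1)}{2(a+b+1)},
$$

which belongs to $\mathcal C$. Thus, if the lemma holds for $m$, then $M_{m+1}-1=\mathcal P(M_m-1)\in\mathcal C$ and

$$
\tfrac{21}{400}L-(M_{m+1}-1)=\tfrac{21}{400}(L-\mathcal PL)+\mathcal P\big(\tfrac{21}{400}L-(M_m-1)\big)\in\mathcal C.
$$

The bound $\frac32$ persists because $\mathcal P$ is an average. ∎

### A.3 Proof of Proposition 5.1

Let $(K,G,\kappa)$ be either $(\Delta,f,\kappa_C)$ or $(\mathrm{Dens},F,\kappa_Q)$, so that $S(\sigma;\rho)=G(\sigma)+\langle\nabla G(\sigma),\rho-\sigma\rangle$. Let $\bar\rho_t$ be the average of the first $t$ outcomes. In round $t\ge2$, abbreviate $\bar\rho=\bar\rho_{t-1}$ and define

$$
\Psi_t(\rho)=t\,G\big(\bar\rho+(\rho-\bar\rho)/t\big)-(t-1)G(\bar\rho).
$$

With $\Psi_1=G$, the regret telescopes to $\sum_t[\Psi_t(\rho_t)-S(\sigma_t;\rho_t)]$. Taylor's theorem gives, uniformly over $\rho,\bar\rho\in K$,

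$$
\Psi_t(\rho)=S(\bar\rho;\rho)+\frac1{2t}\nabla^2G(\bar\rho)[\rho-\bar\rho]+o(1/t). \tag{12}
$$

*Upper bound.* In round $t\ge2$, choose the law of a random $X\in K$ to maximize $\mathbb E\Psi_t(X)-G(\mathbb EX)$. A maximizer exists by weak compactness. Call the maximum $v_t$, and report $\sigma_t=\mathbb EX$. Mixing a small point mass at $\rho$ into this law cannot increase the objective, so

$$
\Psi_t(\rho)-\mathbb E\Psi_t(X)-\langle\nabla G(\sigma_t),\rho-\sigma_t\rangle\le0.
$$

Equivalently, $\Psi_t(\rho)-S(\sigma_t;\rho)\le v_t$ for all $\rho\in K$. By (12),

$$
v_t=-\big[G(\sigma_t)-S(\bar\rho;\sigma_t)\big]+\frac1{2t}\mathbb E\,\nabla^2G(\bar\rho)[X-\bar\rho]+o(1/t).
$$

The constant choice $X=\bar\rho$ shows $v_t\ge0$. The bracketed term is nonnegative, and must therefore be $O(1/t)$. It is continuous in $(\sigma_t,\bar\rho)$ and vanishes only when $\sigma_t=\bar\rho$, so compactness gives $\|\sigma_t-\bar\rho\|\to0$ uniformly over histories. Hence $v_t\le(\kappa+o(1))/(2t)$, and summing gives the upper bound.

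*Lower bound.* Fix a small $\epsilon>0$. Choose $X$, with values in a compact subset of the relative interior of $K$, whose value in the definition of $\kappa$ exceeds $\kappa-\epsilon$. Put $\rho^\circ=\mathbb EX$ and $\xi=X-\rho^\circ$. There is a ball $U$ around $\rho^\circ$ in $K$ such that, for all $\rho\in U$, we have $\rho+\xi\in K$ and $\mathbb E\,\nabla^2G(\rho)[\xi]\ge\kappa-\epsilon$.

Nature plays $\rho^\circ$ for the first $t_0$ rounds, each of which contributes nonnegatively to the regret. Afterward it plays $\bar\rho_{t-1}+\xi_t$ if $\bar\rho_{t-1}\in U$, and $\bar\rho_{t-1}$ otherwise, where the $\xi_t$ are independent copies of $\xi$. Then $\bar\rho_t$ is a martingale with

$$
\mathbb E\|\bar\rho_t-\rho^\circ\|^2\le\mathbb E\|\xi\|^2\sum_{j>t_0}j^{-2}.
$$

For large $t_0$, Chebyshev's inequality gives $\Pr[\bar\rho_t\in U]\ge1-\epsilon$ for all $t$.

For $t>t_0$, the outcome $\rho_t$ has conditional mean $\bar\rho_{t-1}$ given the past. By truthfulness, any report has conditional expected score at most $G(\bar\rho_{t-1})$. By (12), round $t$ therefore contributes at least $((1-\epsilon)(\kappa-\epsilon)-o(1))/(2t)$ in expectation. Summing and letting $\epsilon\to0$ gives the lower bound.

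If nature is confined to extreme points of $K$, it simulates this process privately and reveals, with fresh randomness, an extreme point with mean $\rho_t$. The bound on the forecaster's expected score is unchanged. By Jensen's inequality, the expected score of the best fixed report can only increase. ∎
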